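\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\id}{{\rm id}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\ol}{\overline}

\begin{document}
\title[Hopf Modules and Faithful Flatness]{Quasi-Frobenius Categories of Hopf Modules and Faithful Flatness over Hopf Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skryabin proved that a Hopf algebra is faithfully flat over each semiprime Noetherian Hopf subalgebra of finite global dimension, and asked whether finite global dimension alone is enough. We show that it is, for all Hopf algebras with a nonzero integral. This comes from a structure theorem valid for an arbitrary Hopf subalgebra $K$ of such a Hopf algebra $H$: the projective and the injective relative Hopf modules coincide, and every relative Hopf module is Gorenstein projective over $K$. It follows that the flat dimension of $H$ over $K$ is either zero or infinite. We also show that $H$ is faithfully flat over $K$ exactly when some nonzero $H$-module has finite flat or injective dimension over $K$, and exactly when the coalgebra $H/HK^+$ is quasi-co-Frobenius. We do not decide whether these conditions always hold.
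\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a Hopf subalgebra of a Hopf algebra $H$ over a field $k$. For commutative $H$, the inclusion describes a quotient of an affine group scheme, and the theory of such quotients rests on the faithful flatness of $H$ over $K$. Takeuchi proved faithful flatness for commutative and for cocommutative $H$ in \cite{T1}, and the general question was recorded by Montgomery \cite[Question 3.5.4]{M}. The answer is positive for finite dimensional $H$, by the Nichols--Zoeller theorem \cite{NZ}. It is also positive for finite dimensional $K$ and weakly finite $H$ \cite{Sk1}, and for residually finite dimensional Noetherian $H$ and Noetherian $K$ \cite{Sk2}. In general it is negative. The first counterexamples are due to Schauenburg \cite{Sch}, and Skryabin showed that every finite dimensional nonsemisimple Hopf algebra lies in a Hopf algebra with bijective antipode which is not flat over it \cite[Theorem 0.1]{Sk3}.

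\vspace{.5cm}

Two positive results are closest to ours. The first restricts $K$. By \cite[Theorem 0.2]{Sk3}, $H$ is faithfully flat over $K$ if $K$ is semiprime Noetherian of finite global dimension. Skryabin observes that the condition on the global dimension cannot be omitted, and asks whether the semiprime Noetherian condition can. The second restricts $H$. Chirvasitu proved that a cosemisimple $H$ is faithfully flat over every $K$, and that the coalgebra $H/HK^+$ is then cosemisimple \cite[Theorems 2.1 and 2.5]{C}. His proof uses a projection of $H$ onto $K$ which is a bimodule map, obtained by sorting the simple subcoalgebras of $H$.

\vspace{.5cm}

Cosemisimple and finite dimensional Hopf algebras both belong to the class of Hopf algebras with a nonzero integral, also called co-Frobenius Hopf algebras. The class further contains quantized function algebras at roots of unity, and non-Noetherian Hopf algebras with the same comodule categories. Here Chirvasitu's projection is no longer available. Our first main result provides a substitute: for every Hopf subalgebra $K$ of a co-Frobenius Hopf algebra $H$, the category $\Mm_K^H$ of relative Hopf modules is locally finite, and its projective and injective objects coincide (Theorem \ref{TF}). No flatness is assumed, and no finiteness condition is placed on the rings $H$ and $K$. In particular every Hopf module is a syzygy of arbitrarily high order over $K$, and in fact it is Gorenstein projective (Theorem \ref{TG}).

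\vspace{.5cm}

From this we obtain a list of conditions equivalent to faithful flatness (Theorem \ref{TM}). One of them is that a single nonzero $H$-module have finite flat dimension over $K$. Applied to the trivial module, it answers Skryabin's question for Hopf algebras with integrals: \emph{a Hopf algebra with a nonzero integral is faithfully flat over every Hopf subalgebra of finite global dimension} (Corollary \ref{CG}). Another condition is that $H/HK^+$ be a quasi-co-Frobenius coalgebra. For normal $K$, Andruskiewitsch and Cuadra had shown that faithful flatness makes this quotient co-Frobenius \cite{AC}; our statement needs no normality and includes a converse. We also prove a relative version, which lifts flatness from smaller Hopf subalgebras to $K$ (Theorem \ref{TR}).

\vspace{.5cm}

Two questions are not settled here. We do not treat Skryabin's question for Hopf algebras without integrals. Nor do we prove that a co-Frobenius Hopf algebra is faithfully flat over \emph{all} its Hopf subalgebras; our methods leave this open even for finite dimensional $K$. The adjunctions and canonical isomorphisms for Hopf modules used below go back to Takeuchi \cite{T2} and Doi \cite{D}, and the dimension shifting argument is a standard one in Gorenstein homological algebra \cite{H}.

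\section{Quasi-Frobenius Categories of Hopf Modules}

Throughout, $H$ is a Hopf algebra over a field $k$ having a nonzero integral, and $K$ is a Hopf subalgebra of $H$. We write $\Delta(h)=h_1\otimes h_2$ for the comultiplication, $\rho(m)=m_0\otimes m_1$ for a right coaction, $S$ for the antipode, and $K^+=K\cap\ker\varepsilon$. The category of right $H$-comodules is $\Mm^H$, and $X^{(I)}$ is a direct sum of copies of $X$. We use the following classical facts, due to Sullivan, Lin and Radford \cite{Su,L,R}; see also \cite[Chapters 3 and 5]{DNR}.

\vspace{.3cm}
\noindent
(F1) The antipode of $H$ is bijective, and the space $\Hom^H(H,k)$ of right integrals is one dimensional.\\
(F2) $H$ is a generator of $\Mm^H$, and $H=\bigoplus_iP_i$, where each $P_i$ is a finite dimensional comodule which is both injective and projective.\\
(F3) $K$ also has a nonzero integral, so (F1) holds for $K$.
\vspace{.3cm}

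We fix a nonzero right integral $\lambda$ of $K$; thus $\lambda(a_1)a_2=\lambda(a)1$ for $a\in K$.

A \emph{Hopf module} will be a right $K$-module and right $H$-comodule $M$ such that $\rho(ma)=m_0a_1\otimes m_1a_2$. Hopf modules form a Grothendieck category $\Mm_K^H$, in which exactness and direct sums are those of vector spaces. By the fundamental theorem of Hopf modules, a Hopf module whose coaction takes values in $M\otimes K$ is a direct sum of copies of $K$. In particular $K$ is a simple object of $\Mm_K^H$.

We recall two constructions. If $V$ is a comodule and $M$ is a Hopf module, then $V\otimes M$ is a Hopf module, with $K$ acting on the second factor and with coaction $v\otimes m\mapsto v_0\otimes m_0\otimes v_1m_1$. The Hopf module $V\otimes K$ is free over $K$, and
\begin{equation}\label{free}
\Hom_K^H(V\otimes K,M)\simeq\Hom^H(V,M).
\end{equation}
If $Y$ is a right $K$-module, then $R(Y)=Y\otimes H$ is a Hopf module, with action $(y\otimes h)a=ya_1\otimes ha_2$ and coaction $\id\otimes\Delta$. The assignment $f\mapsto(f\otimes\id)\rho$ gives a natural isomorphism
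\begin{equation}\label{cofree}
\Hom_K(M,Y)\simeq\Hom_K^H(M,R(Y)).
\end{equation}
Note that $R(k)=H$.

Our first proposition shows that, for finite dimensional $V$, the Hopf module $V\otimes K$ also has the universal property dual to (\ref{free}).

\begin{proposition}\label{p1}
For every finite dimensional comodule $V$ and every Hopf module $M$, the map
$$\Hom_K^H(M,V\otimes K)\longrightarrow\Hom^H(M,V),\qquad f\mapsto(\id\otimes\lambda)f,$$
is bijective.
\end{proposition}
\begin{proof}
Give $V^*$ the coaction for which the evaluation $V^*\otimes V\to k$ and the coevaluation $k\to V\otimes V^*$ are colinear. Then $V^*\otimes-$ is left adjoint to $V\otimes-$, both on $\Mm^H$ and on $\Mm_K^H$, by the same formulas. Replacing $M$ by $V^*\otimes M$, we may therefore assume that $V=k$.

A nonzero morphism $f:M\to K$ is surjective, since $K$ is simple, and so $\lambda f\neq0$. This proves injectivity.

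Now let $\varphi:M\to k$ be colinear, that is, $\varphi(m_0)m_1=\varphi(m)1$. For $m\in M$ and $b\in K$ we have
\begin{equation}\label{key}
\varphi(m_0b)m_1=\varphi(m_0b_1)m_1b_2S(b_3)=\varphi(mb_1)S(b_2)\in K.
\end{equation}
Let $N=\{m\in M\mid\varphi(mK)=0\}$. This is a $K$-submodule, and by (\ref{key}) it is a subcomodule. The functionals $m\mapsto\varphi(mb)$, $b\in K$, separate the points of $M/N$. Hence (\ref{key}) also shows that the coaction of $M/N$ takes values in $(M/N)\otimes K$. By the fundamental theorem, $M/N\simeq W\otimes K$ for a vector space $W$ with trivial coaction.

The map $\varphi$ vanishes on $N$, so it induces a colinear map $\varphi':W\otimes K\to k$. For each $w\in W$, the functional $a\mapsto\varphi'(w\otimes a)$ is a right integral of $K$. By uniqueness it equals $\psi(w)\lambda$ for a scalar $\psi(w)$, and $\psi$ is linear. The composite $f$ of $M\to W\otimes K$ with $\psi\otimes\id:W\otimes K\to K$ is a morphism of Hopf modules, and $\lambda f=\varphi$.
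\end{proof}

\begin{corollary}\label{c1}
$K$ is a direct summand of $H$, both as a right and as a left $K$-module.
\end{corollary}
\begin{proof}
Applying Proposition \ref{p1} to a nonzero right integral of $H$, we get a nonzero, hence surjective, morphism of Hopf modules $\pi:H\to K$. Choose $h\in H$ with $\pi(h)=1$. Then $r(x)=\pi(hx)$ is right $K$-linear and $r(1)=1$, so $r$ is a retraction onto $K$. Since $S$ is bijective on $H$ and on $K$, the map $S^{-1}rS$ is a left $K$-linear retraction.
\end{proof}

For a Hopf module $M$, put $\ol M=M/MK^+=M\otimes_Kk$, and let $\ol m$ denote the class of $m$. There is an isomorphism of right $H$-modules, natural in $M$,
\begin{equation}\label{can}
\beta_M:M\otimes_KH\longrightarrow\ol M\otimes H,\qquad m\otimes h\mapsto\ol{m_0}\otimes m_1h.
\end{equation}
Its inverse is $\ol m\otimes h\mapsto m_0\otimes S(m_1)h$. This is well defined because $a_1\otimes S(a_2)=\varepsilon(a)\,1\otimes1$ in $K\otimes_KK$ for all $a\in K$.

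\begin{lemma}\label{l1}
If $V$ is a finite dimensional comodule, then $V\otimes K$ has length at most $\dim V$ in $\Mm_K^H$. Consequently, every Hopf module is the directed union of its subobjects of finite length.
\end{lemma}
\begin{proof}
Let $T$ be a Hopf module. Since $K$ is a direct summand of $H$ as a left $K$-module, the map $T\to T\otimes_KH$ is injective. By (\ref{can}), so is the map $T\to\ol T\otimes H$, $t\mapsto\ol{t_0}\otimes t_1$. The latter kills every subcomodule contained in $TK^+$. Hence $TK^+$ contains no nonzero subcomodule.

Let $X=V\otimes K$, and let $M\subsetneq M'$ be subobjects of $X$. Taking $T=X/M$, we see that $M'$ is not contained in $M+XK^+$. So $M$ and $M'$ have different images in $\ol X\simeq V$, and the bound on the length follows. Finally, a Hopf module is the directed union of the images of the objects $V\otimes K$, where $V$ runs over its finite dimensional subcomodules.
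\end{proof}

Let $G=H\otimes K$ be the Hopf module associated with the comodule $H$ as in (\ref{free}). We can now prove the structure theorem.

\begin{theorem}\label{TF}
Every Hopf module is a quotient of some $G^{(I)}$, and embeds in some $G^{(J)}$. Moreover, the following assertions are equivalent for a Hopf module $M$.\\
(i) $M$ is projective in $\Mm_K^H$.\\
(ii) $M$ is injective in $\Mm_K^H$.\\
(iii) $M$ is a direct summand of $G^{(I)}$ in $\Mm_K^H$, for some set $I$.
\end{theorem}
\begin{proof}
By (F2) we have $G=\bigoplus_iP_i\otimes K$. Each $P_i\otimes K$ is projective by (\ref{free}), and injective by Proposition \ref{p1}. By Lemma \ref{l1} the category $\Mm_K^H$ is locally Noetherian, so direct sums of injective objects are injective \cite[Chapter V, Proposition 4.3]{St}. Thus every $G^{(I)}$ is both projective and injective, and (iii) implies (i) and (ii).

Since $H$ generates $\Mm^H$, it follows from (\ref{free}) that every Hopf module is a quotient of some $G^{(I)}$. This gives (i)$\Rightarrow$(iii).

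Let $T$ be a simple Hopf module. As a comodule it embeds in a direct sum of copies of $H$, so $\Hom^H(T,P_i)\neq0$ for some $i$. By Proposition \ref{p1} there is a nonzero morphism $T\to P_i\otimes K$, and it is injective since $T$ is simple. Hence the socle of any Hopf module $M$ embeds in some $G^{(J)}$. As $G^{(J)}$ is injective, this embedding extends to a morphism $M\to G^{(J)}$. The extension is injective, because the socle is essential in $M$ by Lemma \ref{l1}. This proves the embedding statement and (ii)$\Rightarrow$(iii).
\end{proof}

\subsection{Gorenstein projectivity of Hopf modules}

Recall that a $K$-module is \emph{Gorenstein projective} if it is a module of cycles in an exact complex of projective $K$-modules which remains exact under $\Hom_K(-,F)$ for every projective $K$-module $F$ (see \cite{H}).

\begin{theorem}\label{TG}
Every Hopf module is Gorenstein projective as a right $K$-module. In particular, $H$ is a Gorenstein projective generator for right $K$-modules, and likewise for left $K$-modules.
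\end{theorem}
\begin{proof}
Let $M$ be a Hopf module. By Theorem \ref{TF}, $M$ has a resolution and a coresolution in $\Mm_K^H$ by direct sums of copies of $G$. Splicing them gives an exact complex of Hopf modules, all free over $K$, with $M$ as a module of cycles. It suffices to show that $\Hom_K(-,K^{(I)})$ is exact on $\Mm_K^H$ for every set $I$.

The map $G\to R(K)$, $h\otimes a\mapsto a_1\otimes ha_2$, is a morphism of Hopf modules, with inverse $a\otimes h\mapsto hS^{-1}(a_2)\otimes a_1$. Therefore (\ref{cofree}) gives natural isomorphisms
$$\Hom_K(X,K^{(I)})\simeq\Hom_K^H(X,R(K)^{(I)})\simeq\Hom_K^H(X,G^{(I)}).$$
The last functor is exact in $X$, since $G^{(I)}$ is injective.

The module $H$ is a generator by Corollary \ref{c1}. The statement about left modules follows by applying $S$, which is an anti-automorphism of $H$ carrying $K$ onto $K$.
\end{proof}

\section{Applications to Faithful Flatness}

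We begin with two propositions. The first shows that all nonzero $H$-modules carry the same homological information about a Hopf module. The second shows that vanishing in a single degree already forces projectivity.

\begin{proposition}\label{p2}
Let $M$ be a Hopf module, $Y$ a left $H$-module and $Z$ a right $H$-module. For all $n\geq0$,
$$\Tor^K_n(M,Y)\simeq\Tor^K_n(M,k)\otimes Y,\qquad
\Ext_K^n(M,Z)\simeq\Hom_k(\Tor_n^K(M,k),Z).$$
\end{proposition}
\begin{proof}
For a Hopf module $X$, (\ref{can}) gives natural isomorphisms
\begin{gather*}
X\otimes_KY\simeq(X\otimes_KH)\otimes_HY\simeq\ol X\otimes Y,\\
\Hom_K(X,Z)\simeq\Hom_H(X\otimes_KH,Z)\simeq\Hom_k(\ol X,Z).
\end{gather*}
Apply them to a resolution of $M$ by direct sums of copies of $G$. This is a free resolution over $K$, so the formulas follow by taking homology.
\end{proof}

\begin{proposition}\label{p3}
Suppose there is an $n\geq1$ such that $\Tor_n^K(M,k)=0$ for all Hopf modules $M$. Then $H$ is a projective right $K$-module.
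\end{proposition}
\begin{proof}
Let $M$ be a Hopf module. By Theorem \ref{TF} there is an exact sequence of Hopf modules
$$0\to M\to G^{(I_1)}\to\dots\to G^{(I_{n-1})}\to M'\to0,$$
where $M'=M$ if $n=1$. The middle terms are free over $K$, so $\Tor_1^K(M,k)\simeq\Tor_n^K(M',k)=0$. Hence the functor $X\mapsto\ol X$ is exact on $\Mm_K^H$.

By (\ref{cofree}) we have $\Hom_K^H(X,H)\simeq\Hom_K(X,k)=(\ol X)^*$, so $H$ is injective in $\Mm_K^H$. By Theorem \ref{TF} it is a direct summand of some $G^{(I)}$, which is a free $K$-module.
\end{proof}

Let $C=\ol H=H/HK^+$. This is a quotient coalgebra and a quotient left $H$-module of $H$, and $\ol M$ is a right $C$-comodule for every Hopf module $M$. Recall from \cite{GN} that a coalgebra is \emph{quasi-co-Frobenius} (QcF) if it embeds in a free module over its dual algebra, both on the left and on the right. We need three known results.

\vspace{.3cm}
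\noindent\cite[Theorem 1]{T2} \emph{If $H$ is faithfully flat as a left $K$-module, then $M\mapsto\ol M$ is an equivalence from $\Mm_K^H$ to $\Mm^C$.}

\vspace{.3cm}
\noindent\cite[Lemma 15]{L} \emph{A finite dimensional comodule is injective if and only if its dual, a comodule on the other side, is projective.}

\vspace{.3cm}
\noindent\cite[Corollary 1.4]{I} \emph{A coalgebra is QcF if and only if $E\mapsto E^*$ defines a bijection from the isomorphism classes of indecomposable injective left comodules to those of indecomposable injective right comodules. These comodules are then finite dimensional.}

\begin{theorem}\label{TM}
Let $H$ be a Hopf algebra with a nonzero integral and $K$ a Hopf subalgebra. The following assertions are equivalent.\\
(i) $H$ is a projective generator for right $K$-modules.\\
(ii) $H$ is faithfully flat as a right $K$-module.\\
(iii) $H$ has finite flat dimension as a right $K$-module.\\
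(iv) Some nonzero right $H$-module has finite flat dimension over $K$.\\
(v) Some nonzero right $H$-module has finite injective dimension over $K$.\\
(vi) For some $n\geq1$, $\Tor_n^K(M,k)=0$ for all Hopf modules $M$.\\
(vii) Every Hopf module is projective over $K$.\\
(viii) $C=H/HK^+$ is a QcF coalgebra.\\
(ix) $C$ is projective as a right $C$-comodule.\\
(x) Any one of (i)--(v), with left modules in place of right modules.
\end{theorem}
\begin{proof}
Twisting by $S$ shows that each of (i)--(v) is equivalent to its left version. This takes care of (x), and we use it freely below.

(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.

(ii)$\Rightarrow$(v) As $H$ is flat as a left $K$-module, the right $H$-module $\Hom_k(H,k)$ is injective over $K$.

(iv)$\Rightarrow$(vi) and (v)$\Rightarrow$(vi) follow from the first and the second formula of Proposition \ref{p2}, respectively.

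(vi)$\Rightarrow$(i) follows from Proposition \ref{p3} and Corollary \ref{c1}.

(i)$\Rightarrow$(vii) This is Doi's argument \cite{D}. The coaction $M\to R(M)=M\otimes H$ is $K$-linear and is split by the $K$-linear map $\id\otimes\varepsilon$. Since $H$ is projective, $M\otimes H$ is a direct summand of a direct sum of copies of $M\otimes K$, taken with the diagonal action. The latter module is free, through the bijection $m\otimes a\mapsto ma_1\otimes a_2$.

(vii)$\Rightarrow$(iii) is clear, since $H$ is a Hopf module.

(ii)$\Rightarrow$(viii) Takeuchi's equivalence sends $P_i\otimes K$ to the finite dimensional $C$-comodule $P_i$. By Theorem \ref{TF} and its proof, every simple right $C$-comodule is a quotient of some $P_i$ and embeds in some $P_j$, and projective and injective right $C$-comodules coincide. So the simple right $C$-comodules have finite dimensional projective covers and injective hulls, and these two families consist of the same comodules up to isomorphism. By Lin's lemma, the duals of the projective covers are the injective hulls of the simple left $C$-comodules. Hence $C$ is QcF by the criterion quoted from \cite{I}.

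(viii)$\Rightarrow$(ix) The right comodule $C$ is a direct sum of indecomposable injectives. Each of them is the dual of a finite dimensional injective left comodule, and so is projective.

(ix)$\Rightarrow$(iii) We first check that the subspace
$$A=\{h\in H\mid\ol{h_1}\otimes h_2=\ol1\otimes h\}$$
equals $K$. Clearly $K\subseteq A$. If $h\in A$, then $\beta_H(h\otimes1)=\beta_H(1\otimes h)$, so $h\otimes1=1\otimes h$ in $H\otimes_KH$. Let $r$ be the retraction from the proof of Corollary \ref{c1}. Applying the map $x\otimes y\mapsto r(x)y$, we get $h=r(h)\in K$.

The left coaction $h\mapsto\ol{h_1}\otimes h_2$ of $C$ on $H$ commutes with right multiplication by $K$. So the cotensor product $-\,\square_CH$ is an additive functor from $\Mm^C$ to right $K$-modules. By (ix), the surjection $H\to C$ splits in $\Mm^C$. Therefore $H\simeq C\,\square_CH$ is a direct summand of the right $K$-module $H\,\square_CH$.

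It remains to see that $H\,\square_CH$ is free. The bijection $x\otimes h\mapsto x_1\otimes x_2h$ of $H\otimes H$ is right $K$-linear and maps $H\otimes K$ into $H\,\square_CH$. Its inverse sends an element $\sum x\otimes h$ of $H\,\square_CH$ to $\sum x_1\otimes S(x_2)h$. Applying the left coaction of $C$ to the second factor of this element, and using the cotensor condition, we obtain
\begin{align*}
\sum x_1\otimes S(x_3)\ol{h_1}\otimes S(x_2)h_2
&=\sum x_1\otimes S(x_3)\ol{x_4}\otimes S(x_2)h\\
&=\sum x_1\otimes\ol1\otimes S(x_2)h.
\end{align*}
So the element lies in $H\otimes A=H\otimes K$. Thus $H\,\square_CH\simeq H\otimes K$ is free, and $H$ is projective over $K$.
\end{proof}

\subsection*{Hopf subalgebras of finite global dimension}

Condition (iv) of Theorem \ref{TM}, applied to the trivial module $k$, gives the announced answer to Skryabin's question.

\begin{corollary}\label{CG}
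Let $H$ be a Hopf algebra with a nonzero integral, and let $K$ be a Hopf subalgebra of finite global dimension, or only of finite weak global dimension. Then $H$ is a projective generator over $K$ on both sides. In particular $H$ is left and right faithfully flat over $K$, and $H/HK^+$ is a QcF coalgebra.
\end{corollary}

\begin{corollary}\label{CD}
If $H$ has a nonzero integral and $K$ is a Hopf subalgebra, then the global dimension of $K$ is either infinite or at most that of $H$. In all cases, the Gorenstein projective dimension of $k$ over $K$ is at most the global dimension of $H$.
\end{corollary}
\begin{proof}
Gorenstein projective modules are closed under direct sums and direct summands \cite[Theorem 2.5]{H}. By Theorem \ref{TG}, a projective resolution of $k$ over $H$ is therefore a Gorenstein projective resolution over $K$. If $K$ has finite global dimension, it is a projective resolution over $K$, by Corollary \ref{CG}. Finally, the global dimension of a Hopf algebra is the projective dimension of its trivial module \cite{LL}.
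\end{proof}

\begin{remark}
Consider the Hopf algebra $\mathcal B(E)$ of a nondegenerate bilinear form with matrix $E\in{\rm GL}_n(\mathbb C)$, $n\geq3$. It has global dimension $3$ \cite{B2} and is not Noetherian \cite{WW}. Its comodule category is equivalent to that of $\mathcal O_q({\rm SL}_2)$, where $q+q^{-1}=-{\rm tr}(E^{-1}E^t)$ \cite{B1}. If $q$ is a root of unity of odd order at least $3$, then $\mathcal B(E)$ has a nonzero integral and is not cosemisimple (see \cite{AD} for $\mathcal O_q({\rm SL}_2)$). Neither \cite[Theorem 0.2]{Sk3} nor \cite[Theorem 2.1]{C} applies to an inclusion $\mathcal B(E)\subseteq H$ in this case, while Corollary \ref{CG} applies to every such inclusion with $H$ co-Frobenius.
\end{remark}

Finite global dimension is the absolute case of a relative condition, which is sufficient as well.

\begin{theorem}\label{TR}
Let $H$ be a Hopf algebra with a nonzero integral, $K$ a Hopf subalgebra, and $(K_j)$ a family of Hopf subalgebras of $K$ such that $H$ is flat over each $K_j$. Suppose there is an exact sequence of left $K$-modules
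$$0\to Y_d\to\dots\to Y_0\to k\to0$$
in which each $Y_i$ is a direct summand of a direct sum of induced modules $K\otimes_{K_j}Z$. Then $H$ is faithfully flat over $K$.
\end{theorem}
\begin{proof}
Let $M$ be a Hopf module and $G_\bullet\to M$ a resolution by direct sums of copies of $G$. By restriction of the action, $M$ and the $G_n$ are objects of $\Mm_{K_j}^H$. They are projective over $K_j$, by Theorem \ref{TM} applied to $K_j$. So the resolution is split exact over $K_j$, and the complex
$$G_\bullet\otimes_K(K\otimes_{K_j}Z)\simeq G_\bullet\otimes_{K_j}Z$$
has no homology in positive degrees. Hence $\Tor_n^K(M,Y_i)=0$ for all $n\geq1$ and all $i$. Dimension shifting gives $\Tor_{d+1}^K(M,k)=0$, which is condition (vi) of Theorem \ref{TM}.
\end{proof}

\begin{corollary}
Let $H$ be a Hopf algebra with a nonzero integral. The Hopf subalgebras over which $H$ is faithfully flat form a class with the following properties.\\
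(i) It is closed under directed unions.\\
(ii) It contains $K$ whenever it contains a normal Hopf subalgebra $K'$ of $K$ such that $K/KK'^+$ has finite global dimension.
\end{corollary}
\begin{proof}
(i) If $K$ is the directed union of the $K_j$, then $\Tor_1^K(M,k)$ is the direct limit of the spaces $\Tor_1^{K_j}(M,k)$. These vanish for every Hopf module $M$, by Theorem \ref{TM}(vii) applied to $K_j$. So condition (vi) holds for $K$.

(ii) We have $K/KK'^+\simeq K\otimes_{K'}k$. A finite projective resolution of $k$ over this algebra is therefore a sequence of the kind required in Theorem \ref{TR}.
\end{proof}

\end{document}
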